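\documentclass[a4paper,11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{MainTheorem}{Theorem}
\renewcommand{\theMainTheorem}{\Alph{MainTheorem}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\tc}{\mathrm{t}}
\newcommand{\hf}{\mathrm{h}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\title[Recovering a Convex Body from its Translation Count]
{Recovering a Convex Body from its Translation Count: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{\textit{MSC classification}: Primary: 52C07. Secondary: 11P21, 52B45.\\
\indent\textit{Keywords}: Lattice point enumerator, Convex bodies, Support
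function, Euler characteristic}

\begin{document}

\begin{abstract}
By a recent theorem of Freyer and Hofst\"atter, the numbers
$\tc_K(v)=|(K-v)\cap\ZZ^n|$, $v\in\RR^n$, determine a convex body $K$ up to an
integer translation. A short and elementary proof is given. It is shown that
the additive extension of the support function, applied to the restriction of
$\tc_K$ to the half-open unit cube, returns the support function of an integer
translate of $K$.
\end{abstract}

\maketitle

\section{Introduction}

Let $n\geq 1$ and let $K\subset\RR^n$ be a convex body, by which we mean a
non-empty compact convex set of any dimension. Its \emph{translation count} is
the function
\begin{equation}\label{eq:count}
  \tc_K(v)=|(K-v)\cap\ZZ^n|=\sum_{z\in\ZZ^n}\one_{K-z}(v),\qquad v\in\RR^n,
\end{equation}
where $\one_X$ is the indicator function of a set $X$. Moving $K$ by an integer
vector does not change $\tc_K$, and one may ask whether this is the only
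ambiguity.

For rational polytopes, a positive answer was given by Alhajjar
\cite{Alhajjar} and by Higashitani, Murai and Yoshinaga \cite{HMY}. Related
uniqueness theorems, in which real dilates are counted as well, are due to Royer
\cite{Royer} and Rocha-Neves \cite{Rocha}. The question for arbitrary convex
bodies was settled by Freyer and Hofst\"atter \cite[Thm.~A]{FH}.

\begin{MainTheorem}[Freyer, Hofst\"atter]\label{mthm:unique}
If two convex bodies $K,L\subset\RR^n$ satisfy $\tc_K=\tc_L$ at every point of
$\RR^n$, then there is a vector $z\in\ZZ^n$ with $K=L-z$.
\end{MainTheorem}

(The empty set, if admitted, causes no difficulty: no other set has translation
count zero.)

The proof in \cite{FH} begins in the plane. There, the edges and the strictly
convex arcs of the two boundaries are matched on the torus, and Minkowski's
uniqueness theorem for surface area measures is applied. Higher dimensions are
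then reached by induction, using projections along lattice directions.

We replace these steps by a formula that computes $K$ from $\tc_K$. Write
$\hf_K(u)=\max_{x\in K}\pair{u}{x}$, $u\in\RR^n$, for the support function of
$K$. Let $\V$ be the group of all functions $f=\sum_{i=1}^m c_i\one_{A_i}$,
where $c_i\in\ZZ$ and the $A_i\subset\RR^n$ are convex bodies. It is classical
that
\begin{equation}\label{eq:def}
  \chi(f)=\sum_{i=1}^m c_i
  \qquad\text{and}\qquad
  \HH(f)=\sum_{i=1}^m c_i\,\hf_{A_i}
\end{equation}
depend only on $f$; see Lemma~\ref{lem:sweep}. Finally, let $C=[0,1)^n$.

\begin{MainTheorem}\label{mthm:formula}
For every convex body $K\subset\RR^n$, the function $\one_C\,\tc_K$ belongs to
$\V$, and there is a vector $w_K\in\ZZ^n$ such that
\[
  \HH(\one_C\,\tc_K)=\hf_{K-w_K}.
\]
\end{MainTheorem}

The reason is as follows. If we cut $K$ along the cubes $C+z$ and stack the
pieces on $C$, we obtain $\one_C\,\tc_K$. Cutting does not affect $\HH$, while
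moving a piece by an integer vector changes $\HH$ by a linear function with
integer coefficients. Theorem~\ref{mthm:unique} follows because a convex body
is determined by its support function. This is the only fact that we use
without proof.

Both ingredients of the argument are old. The construction of the Euler
characteristic $\chi$ by a sweeping hyperplane goes back to Hadwiger
\cite{Hadwiger}, and the corresponding extension of the support function to
Mani \cite{Mani}. See also Groemer \cite{Groemer} for linear extensions to
indicator functions, and \cite{Gacias} for a recent account. Cutting and
stacking along a lattice is the device behind Blichfeldt's principle
\cite{Blichfeldt}. Closest in spirit are the work of Lev and Liu \cite{LevLiu},
who study equidecomposability of polytopes by lattice translations up to null
sets, and McMullen's polytope algebra \cite{McMullen}, in which
lower-dimensional pieces are retained and the class of a polytope determines it
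up to translation. The contribution of this note is to apply $\HH$ to the
translation count.

\subsection*{Outline}
Section~\ref{sec:prelim} contains a complete proof of the classical facts on
$\chi$ and $\HH$ that we need. Theorems~\ref{mthm:formula}
and~\ref{mthm:unique} are proved in Section~\ref{sec:unique}. The further
results of \cite{FH}, which concern lattice polytopes and Kubert--Lang
operators, are not treated here.

\section{Preliminaries}\label{sec:prelim}

We first show that the definitions in \eqref{eq:def} make sense. The argument
is that of Hadwiger and Mani.

\begin{lemma}\label{lem:sweep}
Let $A_1,\dots,A_m\subset\RR^n$ be convex bodies and let
$c_1,\dots,c_m\in\ZZ$. If $\sum_i c_i\one_{A_i}=0$ at every point of $\RR^n$,
then $\sum_i c_i=0$ and $\sum_i c_i\,\hf_{A_i}=0$.
\end{lemma}

\begin{proof}
We use induction on $n$, starting from the trivial case $n=0$. Let $n\geq1$,
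fix $u\in\RR^n\setminus\{0\}$, and put $E_s=\{x:\pair{u}{x}=s\}$ for $s\in\RR$.
As $A_i$ is compact and convex, it meets $E_s$ precisely when $s$ lies in the
interval $[a_i,b_i]$, where $a_i=-\hf_{A_i}(-u)$ and $b_i=\hf_{A_i}(u)$. The
induction hypothesis, applied in $E_s\cong\RR^{n-1}$ to the non-empty sections
$A_i\cap E_s$, gives
\[
  \sum_{i\,:\,a_i\leq s\leq b_i}c_i=0\qquad\text{for all } s\in\RR.
\]
From this equation we subtract the one for $s+\varepsilon$, where
$\varepsilon>0$ is so small that no $a_i$ or $b_i$ lies in
$(s,s+\varepsilon]$. What remains is
\[
  \sum_{i\,:\,b_i=s}c_i=0\qquad\text{for all } s\in\RR.
\]
Summing over $s\in\{b_1,\dots,b_m\}$ yields $\sum_i c_i=0$. Multiplying by $s$
before summing yields $\sum_i c_i\,\hf_{A_i}(u)=\sum_i c_ib_i=0$. Since $u\neq0$
was arbitrary and support functions vanish at the origin, the proof is
complete.
\end{proof}

Applying the lemma to the difference of two representations of $f\in\V$, we see
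that $\chi(f)\in\ZZ$ and $\HH(f)\colon\RR^n\to\RR$ are well defined. Both are
additive in $f$. For $z\in\RR^n$, write $(\tau_zf)(x)=f(x-z)$. Since
$\tau_z\one_A=\one_{A+z}$ and $\hf_{A+z}=\hf_A+\pair{\cdot}{z}$ for every convex
body $A$, we have $\tau_zf\in\V$ and
\begin{equation}\label{eq:translate}
  \HH(\tau_zf)=\HH(f)+\chi(f)\,\pair{\cdot}{z},\qquad f\in\V.
\end{equation}

Moreover, $\V$ is closed under pointwise products, because the intersection of
two convex bodies is a convex body or empty. It also contains $\one_C$, since
expanding
\[
  \one_C(x)=\prod_{j=1}^n\bigl(\one_{[0,1]}(x_j)-\one_{\{1\}}(x_j)\bigr)
\]
gives a signed sum of indicator functions of faces of $[0,1]^n$.

\section{Uniqueness}\label{sec:unique}

\begin{proof}[Proof of Theorem~\ref{mthm:formula}]
For $z\in\ZZ^n$ let $f_z=\one_C\,\one_{K-z}\in\V$. As $K$ is bounded, only
finitely many $f_z$ are non-zero. By \eqref{eq:count}, and because the cubes
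$C+z$ partition $\RR^n$,
\[
  \sum_{z\in\ZZ^n}f_z=\one_C\,\tc_K
  \qquad\text{and}\qquad
  \sum_{z\in\ZZ^n}\tau_zf_z=\sum_{z\in\ZZ^n}\one_{C+z}\,\one_K=\one_K.
\]
In particular, $\one_C\,\tc_K\in\V$. Put
$w_K=\sum_{z\in\ZZ^n}\chi(f_z)\,z\in\ZZ^n$. Then \eqref{eq:translate} gives
\[
  \hf_K=\sum_{z\in\ZZ^n}\HH(\tau_zf_z)
  =\sum_{z\in\ZZ^n}\bigl(\HH(f_z)+\chi(f_z)\,\pair{\cdot}{z}\bigr)
  =\HH(\one_C\,\tc_K)+\pair{\cdot}{w_K},
\]
which is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mthm:unique}]
If $\tc_K=\tc_L$, then Theorem~\ref{mthm:formula} shows that $K-w_K$ and
$L-w_L$ have the same support function. They are therefore equal (see
\cite[Sec.~1.7]{Schneider}), and $K=L-z$ with $z=w_L-w_K\in\ZZ^n$.
\end{proof}

We close with two remarks, which are not needed for the proofs above.

\begin{remark}
Let $e_1,\dots,e_n$ be the standard basis. The $j$th coordinate of $w_K$ is
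$\lfloor\hf_K(e_j)\rfloor$. Indeed, $\chi$ is translation invariant, so for
$k\in\ZZ$ we have
\[
  \sum_{z\,:\,z_j=k}\chi(f_z)
  =\chi\bigl(\one_{K\cap\{x_j\geq k\}}\bigr)
  -\chi\bigl(\one_{K\cap\{x_j\geq k+1\}}\bigr).
\]
This equals $1$ if $k=\lfloor\hf_K(e_j)\rfloor$, and $0$ otherwise. Thus
Theorem~\ref{mthm:formula} recovers the unique integer translate of $K$ on which
every coordinate has its maximum in $[0,1)$.
\end{remark}

\begin{remark}
As observed in \cite{FH}, Theorem~\ref{mthm:unique} fails if $\tc_K=\tc_L$ is
only assumed almost everywhere. The formula shows where the information is
lost. For $K=[0,a]\times[0,b]$ with $a,b\in\ZZ_{>0}$ we have
\[
  \one_C\,\tc_K
  =ab\,\one_C+a\,\one_{[0,e_1)}+b\,\one_{[0,e_2)}+\one_{\{0\}}.
\]
Here $\HH(\one_C)=\HH(\one_{\{0\}})=0$ and
$\HH(\one_{[0,e_j)})=\hf_{[-e_j,0]}$. Hence $\HH(\one_C\,\tc_K)$ is the support
function of $[-a,0]\times[-b,0]$, and it comes entirely from the two half-open
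segments.
\end{remark}

\end{document}
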